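\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.03in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{The Exact Stability Profile of the $L_1$ Khintchine Inequality\\ and Its Infinitely Many Phase Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Szarek's inequality says that a Rademacher sum of unit variance has first absolute moment at least $1/\sqrt2$. How small can this moment be when the coefficient vector lies at a prescribed distance $\tau$ from the extremizers? Fang and Wang answered this for $\tau\leq0.7663\ldots$ and found a phase transition. Xie then answered it along a sequence of distances tending to $\sqrt2$.

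We determine the minimum, together with all minimizers, at every distance and in every dimension $n\geq4$. Each even number $m\geq4$ contributes two regimes and two phase transitions: a square-root cusp, and a corner at which the minimizer jumps. The case $m=4$ is the six-coordinate conjecture of Fang and Wang. We also obtain the optimal $L_1$ Khintchine constant under any given upper bound on the coefficients.
\end{abstract}

\section{Introduction}

For a real vector $a$ and independent Rademacher variables $\epsilon_1,\epsilon_2,\ldots$, write
\[
K(a)=\E\Bigl|\sum_i a_i\epsilon_i\Bigr|.
\]
Szarek \cite{Sz} proved that $K(a)\geq\|a\|_2/\sqrt2$. A nonzero vector gives equality exactly when it has two nonzero coordinates and these have the same modulus. Other proofs are due to Haagerup \cite{Ha} and to Lata{\l}a and Oleszkiewicz \cite{LO}.

The stability problem asks how $K$ grows away from these extremizers. By symmetry it suffices to consider \emph{proper} vectors, meaning unit vectors $\omega$ with $\omega_1\geq\omega_2\geq\cdots\geq0$. The only proper extremizer is $\omega^*=(1/\sqrt2,1/\sqrt2,0,\ldots,0)$. In the notation of Fang and Wang \cite{FW}, let $\mathcal C_n(\tau)$ be the set of proper $\omega\in\mathbb R^n$ with $\|\omega-\omega^*\|_2=\tau$, and let
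\[
M_n(\tau)=\min_{\omega\in\mathcal C_n(\tau)}K(\omega),
\qquad d_m=\sqrt{2-2\sqrt{2/m}}.
\]
For $n\geq4$, the admissible distances are $0\leq\tau\leq d_n$ \cite[Proposition~1]{FW}.

De, Diakonikolas, and Servedio \cite{DDS} showed that $M_n(\tau)\geq1/\sqrt2+c\tau$ for some absolute constant $c>0$. Eskenazis, Nayar, and Tkocz \cite{ENT} obtained $c=8\cdot10^{-5}$, Fang and Wang \cite{FW} obtained $c=1/20$, and Xie \cite{Xie} found the optimal slope $(2-\sqrt2)^{3/2}/8$.

Less was known about the function $M_n$ itself. Put $q=\omega_1+\omega_2=(2-\tau^2)/\sqrt2$. The two-regime inequality of Fang and Wang \cite[Theorems~1 and~2]{FW} states that
\begin{equation}\label{eq:FW}
M_n(\tau)=
\begin{cases}
\dfrac q2+\dfrac{\sqrt{2-q^2}}4,& n\geq4,\quad 0\leq\tau\leq d_4=0.7653\ldots,\\[3mm]
\dfrac{3q}4+\dfrac{3\sqrt{1-q^2}}{8\sqrt2},& n\geq6,\quad d_4\leq\tau\leq0.7663\ldots,
\end{cases}
\end{equation}
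and it identifies the unique minimizer in both ranges. They conjectured the minimizers on all of $[d_4,d_6]$ \cite[Conjecture~1]{FW} and proposed further phase transitions at $d_6,d_8,\ldots$ \cite[Appendix~B]{FW}. For $\tau\geq d_4$, Xie \cite[Theorem~2]{Xie} proved
\begin{equation}\label{eq:Xie}
M_n(\tau)\geq F(4/q^2),\qquad
F(x)=\frac2{\sqrt{\pi x}}\,\frac{\Gamma((x+1)/2)}{\Gamma(x/2)}.
\end{equation}
This is an equality at the points $\tau=d_m$ with $m\leq n$ even, but it does not give the values between them.

\subsection{Our results}

Let $x^{(k)}$ stand for $k$ coordinates equal to $x$. We omit trailing zeros. For even $m$ put $p_m=2^{-m}\binom m{m/2}$, so that $F(m)=\sqrt m\,p_m$.

\textbf{The exact profile at every distance.}
Let $m\geq4$ be even, $n\geq m+2$, $d_m\leq\tau\leq d_{m+2}$, and $r=q/2$. Theorem~\ref{thm:main} shows that
\begin{equation}\label{eq:intro}
M_n(\tau)=p_m\min\left\{mr+\sqrt{\frac{1-mr^2}2},\ \
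\frac{(3m+2)r+m\sqrt{m(1-2r^2)}}{m+2}\right\}.
\end{equation}
The first expression comes from a vector of the form $(r^{(m)},x,x)$ and the second from one of the form $(r,r,x^{(m)})$. There are no other minimizers. The case $m=4$ proves \cite[Conjecture~1]{FW}. In odd dimension $n$ the interval $(d_{n-1},d_n]$ remains, and Theorem~\ref{thm:odd} settles it. Together with the first line of \eqref{eq:FW}, this determines $M_n$ for all $n\geq4$.

\textbf{Infinitely many phase transitions.}
On each interval $[d_m,d_{m+2}]$ the profile leaves $d_m$ with a square-root cusp, rises to a corner at an explicit distance $\tau_m$, and then falls (Corollary~\ref{cor:transitions}). So all the transitions proposed in \cite{FW} occur. At $\tau_4=0.7857\ldots$ the minimum is $0.7890\ldots$, whereas \eqref{eq:Xie} gives about $0.752$.

\textbf{Bounded coefficients.}
Theorem~\ref{thm:sup} gives the exact minimum of $K$ over unit vectors with $\|\omega\|_\infty\leq\beta$, for every $0<\beta\leq1/\sqrt2$.

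\textbf{The method and its sources.}
We distinguish vectors that point close to one of the integer directions $(1,\ldots,1)$ or $(2,1,\ldots,1)$ from all others. In the first case we condition on the corresponding integer sum being zero, which extends the four-sign decomposition of \cite{FW}. We then apply a Szarek inequality on that event. It is proved by the spectral method of Kwapie\'n, Lata{\l}a, and Oleszkiewicz \cite{KLO,LO}, and it extends the balanced Szarek inequality of Ivanisvili and Xie \cite{IX}.

In the second case the characteristic function has no large peak at intermediate frequencies, and a band-limited minorant of $|x|$ built from Vaaler's function \cite{Va} removes the high ones. The same kernel occurs in Prawitz's smoothing inequality \cite{Pr}, which Keller and Klein \cite{KK} applied to Rademacher sums. We also use Haagerup's arithmetic--geometric mean argument \cite{Ha}. Keeping a leading cosine factor intact while comparing the others with a Gaussian is a device that appears in \cite{Xie} as well.

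\subsection{Organization}
Section~\ref{sec:profile} determines the profile, and Section~\ref{sec:sup} treats bounded coefficients. The three theorems are proved in the body of the paper, and the lemmas and the corollary in Appendix~\ref{app}. Every decimal inequality below is an evaluation of an explicit elementary expression; no numerical search or quadrature is involved.

\section{The Khintchine inequality in all regimes and its minimizing profiles}\label{sec:profile}

Given a proper vector $\omega$, it is convenient to rescale it to $a=2\omega/(\omega_1+\omega_2)$. Thus
\[
a_1=1+h,\qquad a_2=1-h\qquad(0\leq h\leq1),\qquad
\sigma:=\|a\|_2^2=\frac8{(2-\tau^2)^2},\qquad \omega=\frac a{\sqrt\sigma}.
\]
The condition $d_m\leq\tau\leq d_{m+2}$ becomes $m\leq\sigma\leq m+2$. In this section and in the appendix, $m\geq4$ is even, $\sigma$ lies in this interval, and $a$ is padded with zeros whenever necessary. We put $C=\sqrt{2/\pi}$, $v=\sigma-2$, and
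\[
\Sigma_N=\sum_{i\leq N}a_i,\qquad
H_N=\sum_{i\leq N}a_i^2-\frac{\Sigma_N^2}N,\qquad
Y_N=\sum_{i>N}a_i^2.
\]
For $N\geq4$ we have $N-\Sigma_N=\sum_{i=3}^N(1-a_i)$, and each summand is at least $h$. Expanding the square and using $2(1-a_3)(1-a_4)\geq2h^2$ gives
\begin{equation}\label{eq:deficit}
\sum_{i\leq N}(1-a_i)^2\leq(N-\Sigma_N)^2.
\end{equation}
For $N\geq5$, equality forces $(1-a_{N-1})(1-a_N)=0$, and hence $a_1=\cdots=a_{N-1}=1$.

\subsection{The two competing profiles}

Define
\begin{align*}
s&=\sqrt{(\sigma-m)/2},& a^A&=(1^{(m)},s,s),& A(\sigma)&=p_m(m+s),\\
b&=\sqrt{(\sigma-2)/m},& a^B&=(1,1,b^{(m)}),& B(\sigma)&=p_m\frac{3m+2+m^2b}{m+2},
\end{align*}
and let $T=\min\{A(\sigma),B(\sigma)\}$. Both families appear in \cite[Appendices~B and~C]{FW}. There $a^A$ is shown to be optimal among vectors with $m$ equal leading coordinates, and $a^B$ is shown to be a local minimizer. Put
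\[
s_m=\frac{3m+2}{2m^2+3m+2},\qquad \sigma_m=m+2s_m^2,\qquad
\tau_m=\sqrt{2-2\sqrt{2/\sigma_m}}.
\]

\begin{theorem}[The exact profile]\label{thm:main}
Let $m\geq4$ be even, $n\geq m+2$, and $d_m\leq\tau\leq d_{m+2}$. Then
\[
M_n(\tau)=\frac{\min\{A(\sigma),B(\sigma)\}}{\sqrt\sigma}.
\]
The unique minimizer is $a^A/\sqrt\sigma$ if $\tau<\tau_m$, and $a^B/\sqrt\sigma$ if $\tau>\tau_m$. At $\tau=\tau_m$ the minimizers are exactly these two vectors.
\end{theorem}

For $m=4$ we get $\tau_4=(2-46/\sqrt{1107})^{1/2}$, the switching point predicted in \cite{FW}. We prove the theorem in Section~\ref{sec:proof}, after stating the estimates it needs.

\begin{lemma}[Comparison of the profiles]\label{lem:profiles}
\leavevmode
\begin{enumerate}
\item[(i)] $K(a^A)=A(\sigma)$ and $K(a^B)=B(\sigma)$.
\item[(ii)] $A<B$ on $[m,\sigma_m)$, $A>B$ on $(\sigma_m,m+2)$, and $A=B$ at $\sigma_m$ and at $m+2$.
\item[(iii)] The derivative of $A(\sigma)/\sqrt\sigma$ is positive on $(m,\sigma_m]$, and that of $B(\sigma)/\sqrt\sigma$ is negative on $[m,m+2]$. Hence
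\[
T\leq\Theta_m\sqrt\sigma,\qquad \Theta_m:=p_m\frac{m+s_m}{\sqrt{m+2s_m^2}}.
\]
\item[(iv)] $\Theta_m<C$ for all $m$, and $\Theta_4<0.78901$, $\Theta_6<0.78703$, $\Theta_8<0.787$. Moreover,
\[
C\sqrt\sigma-T>0.0265\quad(6\leq m\leq18),\qquad
C\sqrt\sigma-T>\frac{0.1425}{\sqrt\sigma}\quad(m\geq20).
\]
\end{enumerate}
\end{lemma}

See Appendix~\ref{app:profiles} for the proof.

\subsection{Coefficient estimates near integer directions}

For an integer vector $\nu$, let
\[
\delta(\nu)=\|\nu\|_2^2-\langle\nu,\omega\rangle^2
\]
be its squared distance from the line spanned by $a$. The vectors that matter are
\[
\bu_N=(1^{(N)})\quad(N\geq2\text{ even}),\qquad
\bw_k=(2,1^{(k)})\quad(k\geq0\text{ even}).
\]
Set $\delta_0=0.81$ if $m=4$, and $\delta_0=0.9$ if $m\geq6$. We call $a$ \emph{resonant} if $\delta(\nu)\leq\delta_0$ for at least one of these vectors $\nu$.

\begin{lemma}[Near $\bu_N$]\label{lem:u}
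For even $N\geq4$, put
\[
\gamma_N=1-\frac1{(N-1)^2},\qquad
f_N(\delta)=p_N\Bigl(\sqrt{N-\delta}+\sqrt{\gamma_N\delta/(2N)}\Bigr).
\]
Then
\begin{equation}\label{eq:u}
K(a)\geq p_N\Bigl(\Sigma_N+\sqrt{(\gamma_NH_N+Y_N)/2}\Bigr)
\geq\sqrt\sigma\,f_N\bigl(\delta(\bu_N)\bigr).
\end{equation}
If $N=4$ and $Y_4\geq(4-\Sigma_4)^2$, the first inequality holds with $1$ in place of $\gamma_4$. In addition,
\begin{equation}\label{eq:simple}
K(a)\geq p_N\bigl(\Sigma_N+K(a_{N+1},a_{N+2},\ldots)\bigr)\geq p_N\Sigma_{N+1}.
\end{equation}
\end{lemma}

\begin{lemma}[Near $\bw_k$]\label{lem:w}
For even $k\geq4$, put
\[
U_k=p_k\frac{k+2}{\sqrt{k+4}},\qquad
c_k=\frac{k-2}{2k}\cdot\frac{k^2-4}{k(k-1)}\in\Bigl[\frac{k-2}{2k},\frac12\Bigr].
\]
With $\delta=\delta(\bw_k)$ and $y=\sum_{i>k+1}\omega_i^2$, we have
\[
K(\omega)\geq U_k\left(\sqrt{1-\frac\delta{k+4}}
+\frac{k\sqrt{c_k\delta+(\frac12-c_k)(k+4)y}}{(k+2)(k+4)}\right).
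\]
\end{lemma}

\begin{lemma}[Endpoint comparisons]\label{lem:endpoints}
For $0\leq\delta\leq0.9$, the numbers $f_N(\delta)$ increase along even $N\geq6$. Furthermore, $f_N(0.9)>\Theta_m$ for even $N\geq\max\{m,6\}$, and $U_k>\Theta_m$ for even $k\geq m$.
\end{lemma}

These three lemmas are proved in Appendices~\ref{app:spectral}--\ref{app:endpoints}.

\subsection{Fourier estimates away from integer directions}

Let $\varphi(t)=\prod_i\cos(a_it)$. For $0<t\leq2\pi$ define
\[
\Lambda(t)=\frac1\pi\Bigl(1-\frac t{2\pi}\Bigr)\cot\frac t2+\frac1{\pi^2},
\qquad W(t)=-\Lambda'(t),
\]
with $\Lambda(2\pi)=W(2\pi)=0$ by continuity. Define also
\[
\rho(t)=\frac1{6\pi}-\frac t{6\pi^2}+\frac{t^2}{120\pi},\qquad
\mathcal R[g]=\frac2\pi\int_0^\infty\frac{1-g(t)}{t^2}\,dt-\int_0^\infty g(t)\rho(t)\,dt.
\]
The quadratic $\rho$ has negative discriminant, so it is positive.

\begin{lemma}[Band-limited minorant]\label{lem:minorant}
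The function $W$ is positive and decreasing on $(0,2\pi)$. If $g\geq0$ is continuous, has Gaussian decay, and satisfies $1-g(t)=O(t^2)$ at zero, then
\[
K(a)\geq\mathcal R[g]-\int_0^{2\pi}(\varphi-g)_+\,W\,dt.
\]
\end{lemma}

The vector $a'=(h,h,a_3,a_4,\ldots)$ has entries in $[0,1]$ and squared norm $v$. Put
\[
\psi(t)=\prod_i\cos(a_i't),\qquad \mu=\sum_i(a_i')^4,\qquad
\theta=\min\Bigl\{1,\frac{10\mu}{3v}\Bigr\}.
\]
We shall apply Lemma~\ref{lem:minorant} with
\[
g_1(t)=\cos^2t\;e^{-vt^2/2-\mu t^4/12}\qquad\text{or}\qquad
g_2(t)=e^{-\sigma t^2/2-t^4/6}.
\]

\begin{lemma}[Pointwise bounds]\label{lem:pointwise}
Suppose that $a$ is not resonant, and put $\eta=e^{-\pi^2\delta_0/2}$. If $0<t<2\pi$ and $\varphi(t)>0$, then one of the following holds:
\begin{enumerate}
\item[(i)] $t<\pi/2$ and $\varphi(t)\leq g_1(t)\leq g_2(t)$;
\item[(ii)] $t>\pi/2$ and $\varphi(t)\leq\eta$; if $t\leq3\pi/5$, then also $\varphi(t)\leq\max\{g_1(t),\cos^4t\}$;
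\item[(iii)] $t>3\pi/2$ and $\varphi(t)\leq\cos^2t\,|\psi(t)|$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Peak integrals]\label{lem:peaks}
The integral $P=\int_{3\pi/2}^{2\pi}\cos^2t\,|\psi(t)|\,W(t)\,dt$ satisfies
\[
P\leq0.00632\,\theta+10^{-9}\qquad\text{and}\qquad P\leq0.02/\sqrt v.
\]
If $\sigma>4$, then $\int_{\pi/2}^{2\pi}|\varphi|^{1/9}W\,dt\leq\sqrt{18/(\pi(\sigma-4))}$.
\end{lemma}

\begin{lemma}[Gaussian comparison]\label{lem:gaussian}
If $m=4$, then $\mathcal R[g_1]\geq T+0.0075+0.00416\,\theta$. If $m\geq6$, then
\[
\mathcal R[g_2]\geq C\sqrt\sigma-\min\{0.016,\ 0.0665/\sqrt\sigma\}.
\]
\end{lemma}

These four lemmas are proved in Appendices~\ref{app:minorant}--\ref{app:gaussian}.

\subsection{Global minimality and the phase transitions}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:profiles}, it suffices to show that $K(a)\geq T$, with equality only if $a\in\{a^A,a^B\}$. Note that $K(\omega)>\Theta_m$ implies $K(a)>T$.

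Short integer vectors cannot cause resonance. For $2\leq N\leq m-2$, the bound $\Sigma_N\leq N$ gives $\delta(\bu_N)\geq N(m-N)/m\geq1$. For $2\leq k\leq m-2$, we have $\langle\bw_k,a\rangle\leq2(1+h)+k(1-h)\leq k+2$, so $\delta(\bw_k)\geq2$. Four cases remain.

\medskip
\emph{Case 1: $\delta(\bu_m)\leq\delta_0$.}
Put $x=m-\Sigma_m$. The assumption means that
\[
0\leq x\leq x_1:=m-\sqrt{\sigma(m-\delta_0)},
\]
and $x_1\leq\delta_0<1$ because $\sigma\geq m$. If $x=0$, then $a_1=\cdots=a_m=1$ and the tail has norm $\sqrt2\,s$. By \eqref{eq:simple} and Szarek's inequality, $K(a)\geq A(\sigma)$, with equality only for $a=a^A$.

Let $x>0$. From \eqref{eq:deficit} we get $H_m\leq x^2$ and $Y_m\geq2x-x^2\geq x^2$. Also,
\[
H_m+Y_m=D(x):=2s^2+2x-x^2/m.
\]
Take $\gamma=1$ if $m=4$, and $\gamma=\gamma_m$ otherwise. Lemma~\ref{lem:u} yields
\[
K(a)\geq\Psi(x):=p_m\Bigl(m-x+\sqrt{\bigl(D(x)-(1-\gamma)x^2\bigr)/2}\Bigr).
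\]
On $[0,1]$ the function $D(x)-(1-\gamma)x^2$ is concave and at least $\gamma D(x)\geq0$. So $\Psi$ is concave there, and $\Psi(0)=A(\sigma)\geq T$. Since $D(x_1)=\sigma\delta_0/m$, we have $\Psi(x_1)/\sqrt\sigma\geq f_m(0.9)>\Theta_m$ for $m\geq6$. For $m=4$,
\[
\frac{\Psi(x_1)}{\sqrt\sigma}=\frac38\Bigl(\sqrt{3.19}+\sqrt{0.81/8}\Bigr)>0.78909>\Theta_4.
\]
Concavity now gives $K(a)>T$.

\medskip
\emph{Case 2: $\delta:=\delta(\bu_N)\leq\delta_0$ for some $N\geq m+2$.}
By Cauchy--Schwarz, $\Sigma_N\leq2+\sqrt{(N-2)v}$. Hence
\[
\delta\geq\frac2\sigma\bigl(\sqrt{N-2}-\sqrt v\bigr)^2
\geq\delta_1:=\frac2\sigma\bigl(\sqrt m-\sqrt v\bigr)^2,
\]
and $\delta=\delta_1$ only if $N=m+2$ and $a=a^B$. Lemmas~\ref{lem:u} and~\ref{lem:endpoints} give $K(a)\geq\sqrt\sigma f_{m+2}(\delta)$. This bound is concave in $\delta\in[\delta_1,0.9]$. It exceeds $T$ at $0.9$, and at $\delta_1$ it equals
\[
p_{m+2}\Bigl(2+mb+\frac{m(1-b)}{m+1}\Bigr)=B(\sigma)\geq T.
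\]
So $K(a)\geq T$, with equality only for $a=a^B$.

\medskip
\emph{Case 3: $\delta:=\delta(\bw_k)\leq\delta_0$, where $k=0$ or $k\geq m$.}
We may assume that Case~1 does not apply, and we show that $K(\omega)>\Theta_m$. If $k=0$, then $K(\omega)\geq\omega_1\geq\sqrt{1-0.9/4}>C$.

If $k\geq8$, then $k\sqrt{c_k}/(k+2)\geq\frac45\sqrt{3/8}>0.489$, whereas
\[
1-\sqrt{1-\frac\delta{k+4}}\leq\frac{\delta}{(k+4)(1+\sqrt{0.925})}
\leq\frac{0.484\sqrt\delta}{k+4}.
\]
Lemmas~\ref{lem:w} and~\ref{lem:endpoints} give $K(\omega)\geq U_k>\Theta_m$.

If $k=6$, then $m\in\{4,6\}$, and Lemma~\ref{lem:w} gives
\[
K(\omega)\geq\frac{\sqrt{10}}4\Bigl(\sqrt{1-\delta/10}+\sqrt{\delta/500}\Bigr).
\]
The right side is concave in $\delta$. At $\delta=0$, $0.81$, $0.9$ it exceeds $0.7905$, $0.7896$, $0.7876$, respectively. This suffices for both values of $m$.

Finally let $k=m=4$, and suppose that $K(\omega)\leq\Theta_4$. We first check that $\sum_{i\leq5}\omega_i^2<0.95$. Put $\alpha=\max\{\omega_1,1/2\}$. Then $\alpha<0.79$, and $\omega_2\leq1-\alpha$ because $\omega_1+\omega_2\leq1$. If $\alpha\geq0.63$, the sum is at most $\alpha^2+4(1-\alpha)^2<0.95$. If $\alpha\leq0.63$, we use
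\[
\sum_{i\leq4}\omega_i<\sqrt{3.19}<1.787,\qquad
\sum_{i\leq5}\omega_i\leq\tfrac83\Theta_4<2.105,
\]
which follow from the failure of Case~1 and from \eqref{eq:simple}. Thus each partial sum of $(\omega_1,\ldots,\omega_5)$ is at most the corresponding partial sum of
\[
\xi=(\alpha,\ 1-\alpha,\ 1-\alpha,\ \alpha-0.213,\ 0.318).
\]
Summation by parts gives $\sum_{i\leq5}\omega_i^2\leq\sum_{i\leq5}\omega_i\xi_i$, so $\sum_{i\leq5}\omega_i^2\leq\|\xi\|_2^2$ by Cauchy--Schwarz. The last quantity is convex in $\alpha$ and below $0.95$ at $\alpha=0.5$ and $\alpha=0.63$. Hence $y>0.05$ in Lemma~\ref{lem:w}, and
\[
K(\omega)\geq\frac9{8\sqrt2}\Bigl(\sqrt{1-\delta/8}+\frac{\sqrt{\delta+0.4}}{24}\Bigr).
\]
This concave function exceeds $0.7906$ at $\delta=0$ and $\delta=0.81$, which contradicts $K(\omega)\leq\Theta_4$.

\medskip
\emph{Case 4: $a$ is not resonant.}
We combine Lemmas~\ref{lem:minorant}--\ref{lem:gaussian}. For $m=4$ take $g=g_1$. Here $\eta<0.01837$, $\Lambda(3\pi/5)<0.26321$, and $W(\pi/2)<0.29$. Using $|\cos t|\leq|t-\pi/2|$, we get
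\[
\int_0^{2\pi}(\varphi-g_1)_+W\,dt
\leq W\Bigl(\frac\pi2\Bigr)\frac{(\pi/10)^5}5+\eta\,\Lambda\Bigl(\frac{3\pi}5\Bigr)+P<0.00502+P.
\]
Therefore
\[
K(a)-T>0.0075-0.00502-(0.00632-0.00416)\theta-10^{-9}>0.
\]

For $m\geq6$ take $g=g_2$. Now $\eta\Lambda(\pi/2)<0.00401$ and $P<0.00633$, so
\[
K(a)\geq C\sqrt\sigma-0.016-0.00401-0.00633>C\sqrt\sigma-0.0265.
\]
By Lemma~\ref{lem:profiles}(iv), this exceeds $T$ when $m\leq18$.

When $m\geq20$, we have $v>\sigma-4\geq0.8\,\sigma$. In alternative (ii) of Lemma~\ref{lem:pointwise} we use $\varphi\leq\eta^{8/9}|\varphi|^{1/9}$. Since $\eta^{8/9}\sqrt{18/\pi}<0.0462$, we obtain
\[
K(a)\geq C\sqrt\sigma-\frac{0.0665}{\sqrt\sigma}-\frac{0.0462+0.02}{\sqrt{0.8\,\sigma}}
>C\sqrt\sigma-\frac{0.141}{\sqrt\sigma}>T.\qedhere
\]
\end{proof}

\begin{corollary}[Phase transitions]\label{cor:transitions}
Let $m\geq4$ be even and $n\geq m+2$. Then $M_n$ is strictly increasing on $[d_m,\tau_m]$ and strictly decreasing on $[\tau_m,d_{m+2}]$. Its one-sided derivatives at $\tau_m$ are nonzero and of opposite signs. As $\varepsilon\downarrow0$,
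\[
M_n(d_m+\varepsilon)=F(m)+p_m\Bigl(\frac m2\Bigr)^{1/4}\sqrt{d_m\varepsilon}+O(\varepsilon).
\]
\end{corollary}

See Appendix~\ref{app:transitions} for the proof. For $m=4$ the expansion is due to Fang and Wang. For $m\geq6$ they obtained its right side as an upper bound on $M_n$ \cite[Appendix~B]{FW}.

\subsection{The last interval in odd dimension}

When $n=m+1$, neither $a^A$ nor $a^B$ is available beyond $d_m$, and a single new coordinate is optimal.

\begin{theorem}[Odd dimensions]\label{thm:odd}
Let $m\geq4$ be even and $d_m<\tau\leq d_{m+1}$. Then
\[
M_{m+1}(\tau)=p_m\frac{m+\sqrt{\sigma-m}}{\sqrt\sigma},
\]
and the unique minimizer is $(1^{(m)},\sqrt{\sigma-m})/\sqrt\sigma$.
\end{theorem}

\begin{proof}
Write $\Sigma=\Sigma_{m+1}$. Since
\[
m<\sigma\leq a_1^2+a_2(\Sigma-a_1)=2h+2h^2+(1-h)\Sigma\leq hm+(1-h)\Sigma,
\]
we have $\Sigma>m$. By \eqref{eq:deficit} with $N=m+1$,
\[
\sigma=2\Sigma-(m+1)+\sum_{i\leq m+1}(1-a_i)^2\leq m+(\Sigma-m)^2.
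\]
So $\Sigma\geq m+\sqrt{\sigma-m}$, with equality only if $a_1=\cdots=a_m=1$. Now \eqref{eq:simple} gives the lower bound and uniqueness. The stated vector attains the bound, because its last coordinate cannot change the sign of a nonzero value of $\epsilon_1+\cdots+\epsilon_m$.
\end{proof}

\section{A sharp Khintchine inequality for bounded coefficients}\label{sec:sup}

Let $\omega$ be a unit vector with $\|\omega\|_\infty\leq\beta$. K\"onig, Sch\"utt, and Tomczak-Jaegermann \cite{KST} proved that $|K(\omega)-C|\leq(1-C)\beta$, and Yu \cite{Yu} improved the error to $O(\beta^2)$. Haagerup's argument \cite{Ha} gives $K(\omega)\geq F(\beta^{-2})$, which is attained when $\beta^{-2}$ is an even integer. The profile supplies the optimal bound for all other $\beta$.

\begin{theorem}[Bounded coefficients]\label{thm:sup}
Let $m\geq2$ be even, $n\geq m+2$, and $(m+2)^{-1/2}\leq\beta\leq m^{-1/2}$. The minimum of $K$ over unit vectors $\omega\in\mathbb R^n$ with $\|\omega\|_\infty\leq\beta$ is
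\[
\min\left\{p_m\Bigl(m\beta+\sqrt{(1-m\beta^2)/2}\Bigr),\ F(m+2)\right\}.
\]
\end{theorem}

\begin{proof}
The two values are attained by the unit vector of the form $(\beta^{(m)},x,x)$ and by $\bu_{m+2}/\sqrt{m+2}$. Both are admissible.

For the lower bound let $\omega$ be proper, so that $\sigma=4/(\omega_1+\omega_2)^2\geq\beta^{-2}$. If $\sigma\geq m+2$, choose an even $N\geq m+2$ with $N\leq\sigma\leq N+2$, and pad $\omega$ with zeros. Corollary~\ref{cor:transitions} gives $K(\omega)\geq\min\{F(N),F(N+2)\}\geq F(m+2)$, since $F$ increases.

Now let $\beta^{-2}\leq\sigma\leq m+2$. On $[m,m+2]$ the profile first increases and then decreases. This follows from Corollary~\ref{cor:transitions} for $m\geq4$ and from the first line of \eqref{eq:FW} for $m=2$. On the increasing part it equals $p_m(m+\sqrt{(\sigma-m)/2})/\sqrt\sigma$, which is at least its value at $\beta^{-2}$. On the decreasing part it is at least $F(m+2)$.
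\end{proof}

\section{Conclusion}
The function $M_n$ and its minimizers are now known for every $n\geq4$. Beyond $d_4$, and as long as the dimension permits, the minimizer first adds an equal pair of coordinates to a flat vector. It then jumps to a vector with two leading coordinates and a flat tail, which flattens out at the next even support size. The argument uses the piecewise linearity of $|x|$, and we do not address the corresponding profiles for other moments.

\appendix
\section{Proofs of supporting results}\label{app}

Write $S_N=\epsilon_1+\cdots+\epsilon_N$ and let $\sgn0=0$. For even $N$ we use the standard identities
\[
\mathbb P(S_N=0)=p_N,\qquad \E|S_N|=Np_N,\qquad
\frac{p_{N+2}}{p_N}=\frac{N+1}{N+2},\qquad
\frac{F(N+2)^2}{F(N)^2}=1+\frac1{N(N+2)}.
\]
For any vector $\nu$,
\begin{equation}\label{eq:split}
K(a)\geq\E\bigl[(a\cdot\epsilon)\sgn(\nu\cdot\epsilon)\bigr]
+\E\bigl[|a\cdot\epsilon|\,1_{\{\nu\cdot\epsilon=0\}}\bigr],
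\end{equation}
with equality if $(a\cdot\epsilon)(\nu\cdot\epsilon)\geq0$ for all $\epsilon$. For $\nu=\bu_N$ the first term is $p_N\Sigma_N$.

\subsection{Proof of Lemma~\ref{lem:profiles}}\label{app:profiles}

(i) Since $s\leq1$, \eqref{eq:split} is an equality for $a^A$ with $\nu=\bu_m$, and it gives $A(\sigma)$. Since $1/2\leq b\leq1$ and $a^B\cdot\epsilon=bS_{m+2}+(1-b)(\epsilon_1+\epsilon_2)$, it is also an equality for $a^B$ with $\nu=\bu_{m+2}$. Given $S_{m+2}=0$, the event $\epsilon_1=\epsilon_2$ has probability $m/(2m+2)$. Thus
\[
K(a^B)=p_{m+2}\Bigl(2+mb+\frac{m(1-b)}{m+1}\Bigr)=B(\sigma).
\]

(ii) The parameters are related by $m(1-b^2)=2(1-s^2)$. So $b$, and with it $B-A$, is a strictly convex function of $s$. The equation $A=B$ reads $(m+2)(1-s)=m^2(1-b)$. Both relations hold at $(s,b)=(1,1)$ and at
\[
(s,b)=\Bigl(s_m,\ \frac{2m^2+m-2}{2m^2+3m+2}\Bigr).
\]
Strict convexity determines the sign of $B-A$ elsewhere.

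(iii) The derivative of $(m+s)/\sqrt{m+2s^2}$ has the sign of $1-2s$, and $s_m<1/2$. The derivative of $(3m+2+m^2b)/\sqrt{2+mb^2}$ has the sign of $2m-(3m+2)b$, which is negative because $b\geq1/\sqrt2>2/3$.

(iv) The bounds on $\Theta_4,\Theta_6,\Theta_8$ follow from $s_4=7/23$, $s_6=5/23$, and $s_8=13/77$. Since $(m+1)^2(m+\frac52)-(m+2)^2(m+\frac12)=\frac12$, the sequence $p_m^2(m+\frac12)$ increases to its limit $C^2$. Hence
\[
\frac{\Theta_m^2}{C^2}\leq\frac{(m+s_m)^2}{(m+\frac12)(m+2s_m^2)}
=1-\frac{m(1-2s_m)^2}{2(m+\frac12)(m+2s_m^2)}.
\]
It follows that $C-\Theta_m\geq G_m/m>0$, where
\[
G_m=\frac C4\cdot\frac{(1-2s_m)^2}{(1+1/(2m))(1+2s_m^2/m)}.
\]
So $C\sqrt\sigma-T\geq G_m/\sqrt m\geq G_m/\sqrt\sigma$. The sequence $G_m$ increases because $s_m$ decreases, and
\[
G_8>0.081,\qquad G_{10}>0.099,\qquad G_{14}>0.122,\qquad G_{20}>0.1425.
\]
These four values settle $m=8$, $10\leq m\leq12$, $14\leq m\leq18$, and $m\geq20$. For $m=6$ use $\sqrt6\,(C-0.78703)>0.0265$. \qed

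\subsection{A Szarek inequality for conditioned signs}\label{app:spectral}

Let $\Omega=-\Omega$ be a nonempty subset of a discrete cube, with the uniform measure. By a \emph{generator} on $\Omega$ we mean an operator $Lf(x)=\sum_yc(x,y)(f(x)-f(y))$ with $c(x,y)=c(y,x)\geq0$.

\begin{lemma}\label{lem:spectral}
Let $L$ be a generator and $1<\lambda\leq2$. Suppose that $\E fLf\geq\E f^2$ for odd $f$, and that $\E fLf\geq\lambda\Var f$ for even $f$. Let $Z$ be an odd function with $LZ=Z$, and let $S$ be an independent Rademacher sum. Then
\[
(\E|Z+S|)^2\geq\Bigl(1-\frac1\lambda\Bigr)\E Z^2+\frac12\E S^2.
\]
\end{lemma}

\begin{proof}
Expand a function on the product space in the signs of $S$ as $f=\sum_If_I(x)\prod_{i\in I}\epsilon_i$. The form
\[
\mathcal E(f)=\sum_I\bigl(\E f_ILf_I+|I|\,\E f_I^2\bigr)
\]
is a nonnegative combination of squared differences of values of $f$. Hence $f=|Z+S|$ satisfies $\mathcal E(f)\leq\mathcal E(Z+S)=\E f^2$. This $f$ is even, so $f_\emptyset$ is even and $f_I$ is odd when $|I|=1$. Consequently
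\[
\E f^2\geq\mathcal E(f)\geq2\Var f-(2-\lambda)\Var f_\emptyset.
\]
The function $f_\emptyset=\E_S\max\{|Z|,|S|\}$ is a $1$-Lipschitz function of $|Z|$. Therefore
\[
\Var f_\emptyset\leq\Var|Z|\leq\lambda^{-1}\E\bigl[|Z|\,L|Z|\bigr]\leq\lambda^{-1}\E Z^2.
\]
Substitute this and use $\E f^2=\E Z^2+\E S^2$.
\end{proof}

We need the following standard facts about slices; see Filmus \cite{Fi}. Let $\mathcal H_j$ be the span of the products $\prod_{r=1}^j(x_{i_r}-x_{i_r'})$ with $2j$ distinct indices in $\{1,\ldots,N\}$. On a slice of $\{-1,1\}^N$ where the minority sign occurs $l$ times, the spaces $\mathcal H_0,\ldots,\mathcal H_l$ span all functions. If $x^{ii'}$ denotes $x$ with two coordinates exchanged, the generator
\[
L_0f(x)=\frac1N\sum_{i<i'}\bigl(f(x)-f(x^{ii'})\bigr)
\]
acts on $\mathcal H_j$ as multiplication by $j(N+1-j)/N$. For the middle slice and $S=0$, Lemma~\ref{lem:spectral} is the inequality of \cite[Theorem~3]{IX}.

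\subsection{Proof of Lemma~\ref{lem:u}}

Let $\Omega=\{S_N=0\}$, let $Z=\sum_{i\leq N}a_i\epsilon_i$ on $\Omega$, and let $S=\sum_{i>N}a_i\epsilon_i$. By \eqref{eq:split},
\[
K(a)\geq p_N\bigl(\Sigma_N+\E|Z+S|\bigr).
\]
Jensen's inequality gives $\E|Z+S|\geq\E|S|\geq a_{N+1}$, which proves \eqref{eq:simple}.

On $\Omega$ we may subtract the mean from $a_1,\ldots,a_N$, so $Z\in\mathcal H_1$ and $\E Z^2=\frac N{N-1}H_N$. Lemma~\ref{lem:spectral} applies to $L_0$ with $\lambda=2(N-1)/N$ and gives the first inequality in \eqref{eq:u}. The second follows from $\Sigma_N^2=\sigma(N-\delta(\bu_N))$ and $H_N+Y_N=\sigma\delta(\bu_N)/N$.

Now let $N=4$ and $Y_4\geq(4-\Sigma_4)^2$. Then $|Z|\leq a_1+a_2-a_3-a_4=4-\Sigma_4\leq\sqrt{Y_4}$. If $Y_4=0$, then $H_4=0$ and there is nothing to prove. Otherwise we apply Szarek's inequality for each fixed value of $Z$, using the symmetry of $S$, and then bound the square root by its chord:
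\[
\sqrt2\,\E|Z+S|\geq\E\sqrt{Y_4+Z^2}\geq\sqrt{Y_4}+(\sqrt2-1)\frac{\E Z^2}{\sqrt{Y_4}}.
\]
The square of the right side is at least $Y_4+\frac83(\sqrt2-1)H_4\geq Y_4+H_4$. \qed

\subsection{Proof of Lemma~\ref{lem:w}}

Write $k=2l$. The event $\bw_k\cdot\epsilon=0$ corresponds to the union of two slices
\[
\Omega=\{(x_0,\ldots,x_k)\in\{-1,1\}^{k+1}:x_1+\cdots+x_k=-2x_0\},
\]
and it has probability $p_kk/(k+2)$.

Let $Q$ be the symmetric Markov operator on $\Omega$ that chooses two of the $l+1$ coordinates equal to $-x_0$ uniformly at random and flips them together with $x_0$. For $g\in\mathcal H_j$, in the variables $x_1,\ldots,x_k$,
\[
Qg=\vartheta_jg,\qquad Q(x_0g)=-\vartheta_jx_0g,\qquad
\vartheta_j=\binom{l+1-j}2\Big/\binom{l+1}2.
\]
To see this, let $g$ be a product of $j$ differences. If $g(x)\neq0$, the value of $g$ is preserved when the two flipped coordinates avoid the $j$ pairs, and it becomes zero otherwise. If $g(x)=0$, some transposition fixes $x$ and negates $g$, so $Qg(x)=0$.

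Consider the generator $L=\frac12(I-Q)+\frac l{l+1}L_0$, where $L_0$ acts on $x_1,\ldots,x_k$. The spaces $\mathcal H_j$ and $x_0\mathcal H_j$ with $j\leq l-1$ consist of eigenfunctions of $L$ and span all functions on $\Omega$. The eigenvalue is $0$ on constants, $1$ on the odd functions $x_0$ and $\mathcal H_1$, and $2l/(l+1)$ on $x_0\mathcal H_1$. For $j\geq2$ it is at least
\[
\frac{1-\vartheta_2}2+\frac{2l-1}{l+1}=\frac{2l-1}l\geq\frac{2l}{l+1}.
\]
So Lemma~\ref{lem:spectral} applies with $\lambda=2k/(k+2)$.

Let $\bar\omega$ be the mean of $\omega_2,\ldots,\omega_{k+1}$, and put $\Delta=\omega_1-2\bar\omega$ and $H=\sum_{i=2}^{k+1}(\omega_i-\bar\omega)^2$. On $\Omega$, the first $k+1$ terms of $\omega\cdot\epsilon$ sum to
\[
Z=\Delta x_0+\sum_{i=1}^k(\omega_{i+1}-\bar\omega)x_i,\qquad\text{with}\qquad
LZ=Z,\quad \E Z^2=\Delta^2+\frac{k^2-4}{k(k-1)}H.
\]
The squared distance from $\omega$ to the line through $\bw_k$ is $\frac k{k+4}\Delta^2+H+y=\frac\delta{k+4}$. Let $S$ be the remaining part of $\omega\cdot\epsilon$, and put $E_0=\E|Z+S|$. Since $k^2-4\leq(k-1)(k+4)$, Lemma~\ref{lem:spectral} gives
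\begin{equation}\label{eq:E0}
E_0^2\geq c_k\frac\delta{k+4}+\Bigl(\frac12-c_k\Bigr)y.
\end{equation}
Also $E_0\geq|\E\,x_0(Z+S)|=|\Delta|$.

We have $K(\bw_k)=p_k(k+2)$ and $\E[\epsilon_1\sgn(\bw_k\cdot\epsilon)]=p_k\frac{2k+2}{k+2}$, while $\langle\bw_k,\omega\rangle=(k+4)\bar\omega+2\Delta$. Hence \eqref{eq:split} yields
\begin{align*}
\frac{K(\omega)}{p_k}
&\geq(k+2)\bar\omega+\frac{2k+2}{k+2}\Delta+\frac k{k+2}E_0\\
&=\frac{k+2}{k+4}\langle\bw_k,\omega\rangle+\frac k{k+2}\Bigl(E_0+\frac{2\Delta}{k+4}\Bigr)
\geq\frac{(k+2)\sqrt{k+4-\delta}+kE_0}{k+4}.
\end{align*}
Inserting \eqref{eq:E0} finishes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:endpoints}}\label{app:endpoints}

Write $f_N(\delta)=F(N)(1+\kappa_N/N)$, where
\[
\kappa_N=\sqrt{\gamma_N\delta/2}-\frac\delta{1+\sqrt{1-\delta/N}}.
\]
For $N\geq6$ and $\delta\leq0.9$, the number $\kappa_N$ is nondecreasing in $N$, and $0\leq\kappa_N\leq\sqrt{\delta/2}-\delta/2\leq1/4$. For $0\leq\kappa\leq1/4$,
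\[
\frac{1+\kappa/N}{1+\kappa/(N+2)}\leq1+\frac2{N(4N+9)}
<\sqrt{1+\frac1{N(N+2)}}=\frac{F(N+2)}{F(N)}.
\]
This proves the monotonicity.

Next, $f_6(0.9)>0.7895>\Theta_4$. The definition of $\Theta_m$ gives
\begin{equation}\label{eq:Theta}
\frac{\Theta_m^2}{F(m)^2}\leq1+\frac{2s_m(1-s_m)+s_m^2/m}m.
\end{equation}
For $m\geq6$ we have $s_m\leq5/23$, so $\Theta_m\leq F(m)(1+0.175/m)$. At $\delta=0.9$ we have $\kappa_m\geq\kappa_6>0.188$. Thus $f_m(0.9)>\Theta_m$.

Finally, $U_{k+2}^2/U_k^2-1$ has the sign of
\[
(k+1)^2(k+4)^3-(k+2)^4(k+6)=k^3-4k^2-32k-32,
\]
which is negative for $4\leq k\leq8$ and positive for $k\geq10$. So $U_k\geq U_{10}>0.7892$, which covers $m\leq8$. For $m\geq10$ we have $2s_m<6/(2m+1)\leq4/(m+4)$, and \eqref{eq:Theta} gives
\[
\frac{\Theta_m^2}{F(m)^2}<1+\frac4{m(m+4)}=\frac{U_m^2}{F(m)^2}.
\]
Hence $\Theta_m<U_m\leq U_k$. \qed

\subsection{Proof of Lemma~\ref{lem:minorant}}\label{app:minorant}

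Differentiation gives
\begin{equation}\label{eq:Wseries}
W(2\pi-x)=\frac{x-\sin x}{4\pi^2\sin^2(x/2)}
=-\frac1{2\pi^2}\frac d{dx}\Bigl(x\cot\frac x2\Bigr)
=\frac2{\pi^3}\sum_{j\geq1}j\,\zeta(2j)\Bigl(\frac x{2\pi}\Bigr)^{2j-1}.
\end{equation}
So $W$ is positive and decreasing, and $W(2\pi-x)/x$ increases with $x$.

Vaaler \cite[Lemma~5 and Theorem~6]{Va} showed that the function
\[
\mathsf H(x)=\frac2\pi\int_0^1\bigl(\pi y(1-y)\cot\pi y+y\bigr)\frac{\sin2\pi xy}y\,dy
=\int_0^{2\pi}\Lambda(t)\sin(xt)\,dt
\]
satisfies $|\mathsf H|\leq1$ on $\mathbb R$. Integrating by parts, we get $|x|\geq x\mathsf H(x)=\int_0^{2\pi}(1-\cos xt)W(t)\,dt$. Therefore
\begin{equation}\label{eq:band}
K(a)\geq\int_0^{2\pi}(1-\varphi)W\,dt\geq\int_0^{2\pi}(1-g)W\,dt-\int_0^{2\pi}(\varphi-g)_+W\,dt.
\end{equation}

Extend $W$ by zero beyond $2\pi$, and put $W_0(t)=W(t)-2/(\pi t^2)$. Since $\Lambda(t)-2/(\pi t)\to0$ as $t\to0$, we have $\int_0^\infty W_0\,dt=0$. So the first integral on the right of \eqref{eq:band} equals
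\[
\frac2\pi\int_0^\infty\frac{1-g}{t^2}\,dt-\int_0^\infty gW_0\,dt,
\]
and it remains to show that $W_0\leq\rho$. This is clear for $t\geq2\pi$. For $y=t/(2\pi)<1$, the partial fraction expansion of the cotangent gives
\[
W_0(t)=\frac1{\pi^3}\sum_{j\geq1}\frac1{j^2}\cdot\frac{1-2y+y_j^2}{(1-y_j^2)^2},\qquad y_j=\frac yj.
\]
The last fraction equals $(1+y_j)^{-2}-2(y-y_j)(1-y_j^2)^{-2}$, which is at most $1-2y+3y_j^2$. Summing over $j$ gives $\rho(t)$. \qed

\subsection{Proof of Lemma~\ref{lem:pointwise}}

We use the inequality $\cos x\leq e^{-x^2/2-x^4/12}$ for $|x|\leq\pi/2$, together with
\begin{equation}\label{eq:pair}
\cos(a_1t)\cos(a_2t)=\cos^2t\cos^2(ht)-\sin^2t\sin^2(ht)\leq\cos^2t\cos^2(ht).
\end{equation}
Let $\nu_i$ be the integer nearest to $a_it/\pi$. The $\nu_i$ are nonnegative and nonincreasing, and their sum is even because $\varphi(t)>0$. Moreover,
\begin{equation}\label{eq:cell}
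\varphi(t)\leq e^{-\|ta-\pi\nu\|_2^2/2}\leq e^{-\pi^2\delta(\nu)/2},
\qquad |2t-\pi(\nu_1+\nu_2)|<\pi.
\end{equation}
In particular $\nu_1+\nu_2\leq4$. Parity excludes $\nu=(1)$ and $\nu=(3)$. So either $\nu=0$, or $\nu$ is some $\bu_N$ or $\bw_k$, or $\nu_1+\nu_2=4$.

If $\nu=0$, then $t<\pi/2$ and every $a_i't<\pi/2$. Now \eqref{eq:pair} gives (i).

If $\nu$ is $\bu_N$ or $\bw_k$, then \eqref{eq:cell} gives $t>\pi/2$ and $\varphi(t)\leq\eta$. Suppose that $t\leq3\pi/5$. Then $a_1t<3\pi/2$, so $\nu=\bu_N$. For $N=2$, every $a_i't$ is less than $\pi/2$, and \eqref{eq:pair} gives $\varphi(t)\leq g_1(t)$. For $N\geq4$, we have $\pi/2<a_it\leq t<\pi$ for $i=3,4$, so $\varphi(t)\leq\cos^4t$. This proves (ii).

If $\nu_1+\nu_2=4$, then $t>3\pi/2$ and the left side of \eqref{eq:pair} is positive. This gives (iii). \qed

\subsection{Proof of Lemma~\ref{lem:peaks}}

For $0<z_i\leq1$ with $\sum z_i^2=V$ and for $\beta>0$, the arithmetic--geometric mean inequality gives
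\begin{equation}\label{eq:amgm}
\prod_i|\cos z_it|^\beta\leq\sum_i\frac{z_i^2}V|\cos z_it|^{\beta V/z_i^2}.
\end{equation}
Each term has period at least $\pi$. Integrating over a period and using $\cos x\leq e^{-x^2/2}$ for $|x|\leq\pi/2$, we find that
\begin{equation}\label{eq:interval}
\int_J\prod_i|\cos z_it|^\beta\,dt\leq\sqrt{\frac{2\pi}{\beta V}}
\end{equation}
for every interval $J$ of length at most $\pi$.

Apply \eqref{eq:interval} to the nonzero entries of $(a_2,a_3,\ldots)$, with $\beta=1/9$, on $[\pi/2,3\pi/2]$ and on $[3\pi/2,2\pi]$. Since $V\geq\sigma-4$ and $W(\pi/2)+W(3\pi/2)=1/\pi$, this proves the last assertion of the lemma.

For $0\leq x\leq\pi/2$, \eqref{eq:Wseries} gives
\[
\cos^2x\,W(2\pi-x)\leq\frac2\pi W\Bigl(\frac{3\pi}2\Bigr)xe^{-x^2}\leq\frac{\pi-2}{2\pi^3\sqrt{2e}}<0.0079.
\]
So \eqref{eq:interval}, applied to $a'$ with $\beta=1$, yields $P\leq0.02/\sqrt v$.

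For the remaining bound, \eqref{eq:Wseries} and the identity $\cos^2x/\sin^2(x/2)=\csc^2(x/2)-2-2\cos x$ give
\[
P\leq P_0:=\int_0^{\pi/2}\cos^2x\,W(2\pi-x)\,dx=\frac{9-2\pi-\pi^2/4}{4\pi^2}<0.00632.
\]
Let $t\geq3\pi/2$, $z>0$, and $y=zt/\pi$. We claim that
\[
|\cos zt|^{v/z^2}\leq e^{-vt^2/2}+e^{2/(vt^2)}y^2\leq10^{-9}+1.047\,y^2.
\]
The second inequality uses $v\geq2$. The first is clear for $y\leq1/2$ and for $y\geq1$. In between, put $\xi=1/y-1$. The left side is then at most $e^{-vt^2\xi^2/2}\leq y^2e^{2\xi-vt^2\xi^2/2}\leq y^2e^{2/(vt^2)}$, as claimed. By \eqref{eq:amgm},
\[
|\psi(t)|\leq10^{-9}+1.047\,\frac{t^2}{\pi^2}\cdot\frac\mu v.
\]
The mean of the decreasing function $(2-x/\pi)^2$ with respect to $x\cos^2x\,dx$ on $[0,\pi/2]$ is
\[
\Bigl(\frac{67\pi^2}{384}-\frac{19}{32}+\frac3{8\pi^2}\Bigr)\Big/\Bigl(\frac{\pi^2}{16}-\frac14\Bigr)<3.18.
\]
By Chebyshev's integral inequality, multiplying the weight by the increasing function $W(2\pi-x)/x$ can only lower this mean. Since $1.047\cdot3.18<10/3$, we get $P\leq10^{-9}+P_0\cdot10\mu/(3v)$. \qed

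\subsection{Proof of Lemma~\ref{lem:gaussian}}\label{app:gaussian}

First let $m\geq6$. Use $1-e^{-t^4/6}\geq t^4/6-t^8/72$ in the first integral of $\mathcal R[g_2]$, and $g_2\leq e^{-\sigma t^2/2}$ in the second. This gives
\[
C\sqrt\sigma-\mathcal R[g_2]\leq\frac C{12\sqrt\sigma}-\frac1{6\pi^2\sigma}
-\frac C{\sigma^{3/2}}\Bigl(\frac16-\frac1{240}-\frac5{24\sigma^2}\Bigr).
\]
For $\sigma\geq6$ and $x=\sigma^{-1/2}$, the right side is at most $0.0665x-0.0168x^2-0.125x^3$. The maximum of this cubic on $x\geq0$ is attained at $x=0.378\ldots$ and is less than $0.016$. Both bounds follow.

Now let $m=4$. Put $z=2/v\in[1/2,1]$, $g_0(t)=\cos^2t\,e^{-vt^2/2}$, $J_i=\int_0^\infty t^ig_0\,dt$, and $R(v)=\mathcal R[g_0]$. Gaussian integration gives
\begin{align*}
\frac2\pi J_0&=\frac C{2\sqrt v}(1+e^{-z}),&
\frac2\pi J_2&=\frac C{2v^{3/2}}\bigl(1+(1-2z)e^{-z}\bigr),\\
J_1&=\frac1v\Bigl(1+\frac12\sum_{j\geq1}\frac{(-2z)^j}{(2j-1)!!}\Bigr),&
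\frac2\pi J_6&=\frac C{2v^{7/2}}\bigl(15+(15-90z+60z^2-8z^3)e^{-z}\bigr),
\end{align*}
and
\[
R(v)=C\sqrt v\Bigl(1+\frac12\sum_{j\geq1}\frac{(-1)^{j-1}z^j}{(2j-1)\,j!}\Bigr)
-\frac{J_0}{6\pi}+\frac{J_1}{6\pi^2}-\frac{J_2}{120\pi}.
\]

\emph{The bound $R(v)\geq T+0.0075$.}
We have $R'(v)=J_0/\pi+\frac12\int_0^\infty t^2g_0\rho\,dt$. Since $B=\frac78+\frac12\sqrt v$,
\[
R'(v)\geq\frac{C(1+e^{-1})}{4\sqrt v}>\frac1{4\sqrt v}=B'.
\]
On the other hand,
\[
R'(v)\leq\frac C{2\sqrt2}+\frac12\int_0^\infty t^2e^{-t^2}\Bigl(\frac1{6\pi}+\frac{t^2}{120\pi}\Bigr)dt<0.3,
\]
whereas $A'=3/(32s)>0.3$ for $s\leq s_4$. So $R-T$ is smallest at $\sigma=\sigma_4$. There $v=(34/23)^2$, $z=529/578$, and $T=297/184<1.61414$.

Both series alternate with decreasing terms. At this point, six terms of the series in $R$ show that the first summand of $R$ exceeds $1.6498$, and five terms of the other series give $J_1>0.2202$. The closed forms give $J_0<0.5937$ and $J_2<0.1295$. Hence $R>1.62167>T+0.0075$.

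\emph{The gain from the fourth powers.}
We have $\mu/12\geq\theta v/40$, and $1-e^{-\theta x}\geq\theta(x-x^2/2)$ for $x\geq0$. Since $\rho>0$, it follows that
\[
\mathcal R[g_1]-R(v)\geq\theta\cdot\frac2\pi\Bigl(\frac{vJ_2}{40}-\frac{v^2J_6}{3200}\Bigr)
=\frac\theta{80\sqrt\pi}\Bigl(X_1-\frac{z^{3/2}X_2}{160}\Bigr),
\]
where $X_1=\sqrt z\,(1+(1-2z)e^{-z})$ and $X_2=15+(15-90z+60z^2-8z^3)e^{-z}$.

The derivative of $X_1$ has the sign of $e^z-(8z-4z^2-1)$. On $[1/2,1]$ we have $e^z\leq1+2z\leq8z-4z^2-1$, so $X_1\geq1-1/e$. The cubic in $X_2$ is convex on $[1/2,1]$ and lies below its chord $-9-14z$. As $(9+14z)e^{-z}$ decreases there, $X_2\leq15-23/e$. The gain is therefore at least
\[
\frac\theta{80\sqrt\pi}\Bigl(1-\frac1e-\frac{15-23/e}{160}\Bigr)\geq0.00416\,\theta,
\]
which completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:transitions}}\label{app:transitions}

The map $\tau\mapsto\sigma$ has positive derivative $\sqrt2\,\tau\sigma^{3/2}$. The monotonicity and the corner follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:profiles}(iii). At $\tau=d_m+\varepsilon$ we have $\sigma=m+O(\varepsilon)$ and $s^2=d_mm^{3/2}\varepsilon/\sqrt2+O(\varepsilon^2)$. Substituting in $p_m(m+s)/\sqrt\sigma$ gives the expansion. \qed

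\end{document}
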